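\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbf{T}}
\newcommand{\IC}{\mathbf{ICLSI}}
\newcommand{\rL}{\mathbf{rLSI}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Transport-entropy inequalities: arbitrary costs and sharp constants]
{Characterization and perturbation of transport-entropy inequalities: arbitrary costs and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the inf-convolution logarithmic Sobolev inequality characterizes the transport inequality of every even convex cost, up to a universal dilation. For the quadratic cost, we show that the factor $e^2$ between the restricted logarithmic Sobolev constant and Talagrand's constant is optimal. We also prove that a bounded perturbation $e^\varphi$ multiplies Talagrand's constant by at most $e^{\Osc(\varphi)}$, which is sharp. For arbitrary costs, the sharp order is $(1+\Osc(\varphi))e^{\Osc(\varphi)}$.
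\end{abstract}

\maketitle

\section{Introduction}

Talagrand's inequality $\T_2$ \cite{T} follows from the logarithmic Sobolev inequality \cite{OV,BGL} and is strictly weaker \cite{CG}; see \cite{GL,V} for background. Gozlan, Roberto and Samson \cite{GRS11} discovered that $\T_2$ is nevertheless equivalent to two inequalities of logarithmic Sobolev type, and they deduced that it survives a bounded change of density. Their results concern a particular family of costs and lose a factor $8$. In later work they relaxed the assumption on the cost to a doubling condition \cite{GRS13}, and lowered $8$ to $e^2$ for the quadratic cost \cite{GRS14}.

Here we remove the doubling condition, show that $e^2$ is the best factor in the characterization, and show that no numerical factor is needed in the perturbation theorem. We first fix the notation.

\subsection{Definitions and notation}

Throughout, $\mu$ is a probability measure on a Polish space $X$. A \emph{cost} is a continuous symmetric function $c:X\times X\to\R^+$ vanishing on the diagonal. We write $\mathcal T_c(\nu,\mu)$ for the infimum of $\int c\,d\pi$ over the couplings $\pi$ of $\nu$ and $\mu$, and $H(\nu|\mu)$ for the relative entropy. We set
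\[
\ent_\mu(g)=\int g\log g\,d\mu-\int g\,d\mu\,\log\int g\,d\mu,
\qquad \psi(x)=x\log x-x+1,
\]
so that $\psi\ge0$ and $\ent_\mu(g)\le\int\psi(g)\,d\mu$. Also, $\Osc(\varphi)=\sup\varphi-\inf\varphi$.

\begin{defi}[Transport inequality]
The measure $\mu$ satisfies $\T_c(C)$ if $\mathcal T_c(\nu,\mu)\le CH(\nu|\mu)$ for every probability measure $\nu$. For $c(x,y)=|x-y|^2/2$ on $\R^k$ we write $\T_2(C)$.
\end{defi}

For a bounded Borel function $f$ and $\lambda,t>0$, let
\[
Q^\lambda f(x)=\inf_y\{f(y)+\lambda c(x,y)\},\qquad
P_tf(x)=\sup_y\{f(y)-c(x,y)/t\}.
\]
These functions are bounded and semicontinuous, and $Q^\lambda f\le f\le P_tf$. The next two definitions come from \cite{GRS11}.

\begin{defi}[Inf-convolution logarithmic Sobolev inequality]
The measure $\mu$ satisfies $\IC(c,C)$ if, for all bounded Borel $F$ and all $\lambda\in(0,1/C)$,
\[
\ent_\mu(e^F)\le\frac1{1-\lambda C}\int(F-Q^\lambda F)e^F\,d\mu .
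\]
\end{defi}

\begin{defi}[Restricted logarithmic Sobolev inequality]
A function $f:\R^k\to\R$ is $K$-semi-convex if $f+K|\cdot|^2/2$ is convex. A measure $\mu$ on $\R^k$ satisfies $\rL(C)$ if, for all $K\in[0,1/C)$ and all $K$-semi-convex $f$,
\[
\ent_\mu(e^f)\le\frac{2C}{(1-KC)^2}\int|\nabla f|^2e^f\,d\mu .
\]
Where $f$ is not differentiable, $|\nabla f|(x)$ means $\limsup_{y\to x}[f(y)-f(x)]_+/|y-x|$.
\end{defi}

\subsection{Main results}

For every cost, one has
\begin{equation}\label{easy}
\T_c(C)\ \Longrightarrow\ \IC(c,C)
\end{equation}
by \cite[Theorem 2.1]{GRS11}. The main theorem of that paper, \cite[Theorem 1.5]{GRS11}, gives the converse with constant $8C$ for the costs
\begin{equation}\label{class}
c(x,y)=\sum_{i=1}^k\alpha(x_i-y_i),
\end{equation}
where $\alpha$ is even, convex and $C^1$, $\alpha(0)=\alpha'(0)=0$, and $\alpha'$ is concave on $\R^+$. Our first result is a converse with no assumption on the cost.

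\begin{theorem}\label{thA}
Let $N=226$ and $M=45000$. Let $c$ be any cost, and let $\tilde c$ be a cost such that
\begin{equation}\label{chain}
\tilde c(x_0,x_N)\le\sum_{i=1}^Nc(x_{i-1},x_i)\qquad\forall x_0,\dots,x_N\in X.
\end{equation}
Then $\IC(c,C)$ implies $\T_{\tilde c}(MC)$.

In particular, let $c$ be an even convex function of $x-y$ on $\R^k$, or a convex function of the distance $d(x,y)$ on $X$. Let $c_a$ be the cost obtained by dividing the argument by $a$. Then
\[
\T_c(C)\ \Longrightarrow\ \IC(c,C)\ \Longrightarrow\ \T_{c_M}(C).
\]
\end{theorem}

The closest earlier result is \cite[Theorem 1.8]{GRS13}. It treats costs $\alpha(d)$ where $\alpha$ is a Young function satisfying the doubling condition $\alpha(2x)\le K\alpha(x)$. It needs only one value of $\lambda$, but its constants blow up with the doubling constant. Theorem \ref{thA} applies, for instance, to $e^{|x-y|^2}-1$ and to convex costs with no radial or product structure, and its constants are universal. Some change of cost is unavoidable: with $\tilde c=c$ the statement is false, even for convex costs (Section \ref{star}).

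The third inequality in \cite[Theorem 1.5]{GRS11} reduces to $\rL$ for the quadratic cost. In that case it is known \cite[Section 1.5]{GRS14} that
\begin{equation}\label{e2}
\T_2(C)\ \Longrightarrow\ \rL(C)\ \Longrightarrow\ \T_2(e^2C).
\end{equation}
The Gaussian measure shows only that the factor $e^2$ cannot be replaced by a number below $4$. We close this gap.

\begin{theorem}\label{thB}
For every $\kappa<e^2$ there are $k\ge1$, $C>0$ and an absolutely continuous, compactly supported probability measure on $\R^k$ which satisfies $\rL(C)$ but not $\T_2(\kappa C)$. Hence $e^2$ is the optimal dimension-free factor in \eqref{e2}.
\end{theorem}

We turn to perturbations. Let $\varphi$ be a bounded Borel function and set
\[
d\tilde\mu=Z^{-1}e^\varphi\,d\mu,\qquad\omega=\Osc(\varphi),
\]
where $Z$ is the normalization constant. Passing from $\mu$ to $\tilde\mu$ multiplies the logarithmic Sobolev and Poincar\'e constants by at most $e^\omega$ \cite{HS}. For transport inequalities the known factors are larger. One has $8e^\omega$ for the costs \eqref{class} \cite[Corollary 1.7]{GRS11}, and the same argument combined with \eqref{e2} gives $e^2e^\omega$ for $\T_2$. For doubling costs $\alpha(d)$, \cite[Theorem 1.9]{GRS13} gives $\tilde\kappa_p\,e^{(p-1)\omega}$, where $p=\sup_{x>0}x\alpha_+'(x)/\alpha(x)$ and $\tilde\kappa_p>1$ depends on $p$. None of these factors tends to $1$ as $\omega\to0$. The discrepancy with Sobolev type inequalities is pointed out in \cite{GL}, after Theorem 8.19.

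\begin{theorem}\label{thC}
Suppose that $\sqrt c$ satisfies the triangle inequality. If $\mu$ satisfies $\T_c(C)$, then $\tilde\mu$ satisfies $\T_c(e^\omega C)$. For each $\omega>0$ the factor $e^\omega$ is optimal, already for $\T_2$ on $\R$.
\end{theorem}

This covers Talagrand's inequality on every complete separable metric space. It also covers all the costs \eqref{class}. Indeed, $\alpha(x)/x^2$ is nonincreasing on $(0,\infty)$ by \cite[Lemma 5.4(i)]{GRS11}, so $\sqrt\alpha$ is subadditive, and Minkowski's inequality applies.

Without the triangle inequality the factor $e^\omega$ is no longer valid, but stability persists.

\begin{theorem}\label{thD}
Let $c$ be any cost. If $\mu$ satisfies $\T_c(C)$, then $\tilde\mu$ satisfies $\T_c\big(45000(1+\omega)e^\omega C\big)$. The order $\omega e^\omega$ is optimal as $\omega\to\infty$, already for a convex cost on $\R$.
\end{theorem}

Theorems \ref{thA} to \ref{thD} are proved in Sections \ref{secA} to \ref{secD}, in this order. Three elementary lemmas are deferred to Section \ref{tech}. Section \ref{final} contains counterexamples, a characterization that loses neither in the cost nor in the constant, and the questions left open.

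\section{From inf-convolution logarithmic Sobolev inequalities to transport inequalities}\label{secA}

Call a pair $(f,u)$ of bounded Borel functions \emph{admissible} if $f(y)-u(x)\le c(x,y)$ for all $x,y$. The pair $(f,P_1f)$ is admissible. If $(f,u)$ is admissible, the following facts are immediate:
\begin{itemize}
\item $f\le u$, and $(-u,-f)$ is admissible;
\item $(\theta(f),\theta(u))$ is admissible for every nondecreasing $1$-Lipschitz $\theta:\R\to\R$;
\item $F\ge\lambda u$ implies $Q^\lambda F\ge\lambda f$.
\end{itemize}
Kantorovich duality \cite[Theorem 5.10]{V} states that $\mathcal T_c(\nu,\mu)$ is the supremum of $\int f\,d\nu-\int u\,d\mu$ over admissible pairs. It yields the criterion of Bobkov and G\"otze \cite{BG}:
\begin{equation}\label{dual}
\T_c(C)\iff \log\int e^{f/C}\,d\mu\le\frac1C\int u\,d\mu\quad\text{for all admissible }(f,u).
\end{equation}
Dividing the costs by $C$, we may assume that $C=1$. With $Z=\int e^F\,d\mu$, the inequality $\IC(c,1)$ can be rewritten as
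\begin{equation}\label{rewrite}
\int Q^\lambda F\,e^F\,d\mu\le Z\log Z+\lambda\ent_\mu(e^F)\qquad\forall\lambda\in(0,1).
\end{equation}

Since there is no Hamilton--Jacobi equation in this generality, we work with truncations. We cut at a median, as is usual in Hardy type criteria \cite{BG}, and treat bounded and large values separately.

\begin{lem}\label{lemP}
Assume $\IC(c,1)$. Let $(f,u)$ be admissible, with $f\ge0$ and $\mu(u>0)\le1-\beta$ for some $\beta>0$. Then for all $R\ge1$,
\[
\int(u\wedge R)^2\,d\mu\le\frac{14R}{\beta}\int(u\wedge R-f\wedge R)\,d\mu .
\]
\end{lem}

\begin{proof}
Let $\lambda=1/(2R)$ and $F=\lambda(u\wedge R)\in[0,1/2]$. With $t=\log\int e^F\,d\mu\ge0$,
\[
\ent_\mu(e^F)=\int\!\!\int_t^{F}(s-t)e^s\,ds\,d\mu\ge\frac12\Var_\mu(F)\ge\frac{\beta\lambda^2}2\int(u\wedge R)^2\,d\mu ,
\]
the last step by the Cauchy--Schwarz inequality on $\{u>0\}$. On the other hand $Q^\lambda F\ge\lambda(f\wedge R)$, so $\ent_\mu(e^F)\le2\lambda e^{1/2}\int(u\wedge R-f\wedge R)\,d\mu$. Finally, $8e^{1/2}\le14$.
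\end{proof}

\begin{lem}\label{lemT}
Assume $\IC(c,1)$. Let $(f,u)$ be admissible, $a\in\R$ and $\ep=\mu(u>a)$.
\begin{enumerate}
\item[(i)] If $\ep\le1/2$, then $\mu(f>a+1)\le\frac{27}{28}\ep$.
\item[(ii)] If $\ep\le e^{-4}/2$, then $\mu(f>a+t)\le\ep\,e^{8-t/4}$ for all $t\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\theta(s)=(s-a)_+\wedge1$. Lemma \ref{lemP} with $R=1$ gives
\[
\mu(f>a+1)\le\int\theta(f)\,d\mu\le\int\Big(\theta(u)-\frac{\theta(u)^2}{28}\Big)d\mu\le\frac{27}{28}\,\ep .
\]

(ii) Let $U=\{u>a\}$, $V=\{f>a+t\}\subset U$ and $\gamma=\mu(V)$. We may assume that $t>32$ and $\gamma>0$. Set
\[
\lambda=4/t,\qquad \eta=e^4\ep\le1/2,\qquad F=4\cdot\1_U+\log(\ep/\gamma)\1_V .
\]
Since $F\ge\lambda\big((u-a)_+\wedge t\big)$, we have $Q^\lambda F\ge4\cdot\1_V$. Moreover $\int_Ve^F\,d\mu=\eta$ and $\int_{U\setminus V}e^F\,d\mu\le\eta$. Therefore $1\le Z\le1+2\eta\le2$, and
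\[
Z\log Z\le(2\log2)(Z-1)\le3\eta,\qquad
\ent_\mu(e^F)\le\int Fe^F\,d\mu\le\eta\big(8+\log(\ep/\gamma)\big).
\]
Now \eqref{rewrite} gives $4\le3+\frac4t\big(8+\log(\ep/\gamma)\big)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $(f,u)$ be admissible for $\tilde c$. Set $f_0=f$ and $f_{j+1}=P_1f_j$, the sup-convolution being taken for $c$. By \eqref{chain}, $f_N\le u$. After subtracting the same constant from all these functions, we may assume that $0$ is a median of $f_{113}$.

Let $(g_j)_{0\le j\le113}$ be either of the two sequences
\[
g_j=(f_j)_+\qquad\text{or}\qquad g_j=(f_{N-j})_- .
\]
In both cases the pairs $(g_j,g_{j+1})$ are admissible for $c$, and $\mu(g_{113}>0)\le1/2$. Applying Lemma \ref{lemT}(i) $112$ times, we get
\[
\mu(g_1>112)\le\tfrac12(27/28)^{112}\le e^{-4}/2 .
\]
Let $R=400$ and $q=\int(g_1\wedge R)^2\,d\mu\ge\mu(g_1>112)$. Lemmas \ref{lemP} and \ref{lemT}(ii) give
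\[
q\le28R\int(g_1\wedge R-g_0\wedge R)\,d\mu,\qquad
\mu(g_0>s)\le e^{36}q\,e^{-s/4}\quad\forall s\ge R .
\]
Since $16\cdot28\cdot400\,e^{36}\le e^{50}$ and $M\ge4\cdot28\cdot400$, Lemma \ref{onesided} below applies with $A=28$, $B=e^{36}$ and $L=1$. It gives $\int(e^{g_0/M}+e^{-g_1/M}-2)\,d\mu\le0$.

For the first sequence $g_1\le(f_N)_+$, and for the second $g_1\le(f_0)_-$. Thus
\[
\int\big(e^{(f_0)_+/M}+e^{-(f_N)_+/M}\big)d\mu\le2,\qquad
\int\big(e^{(f_N)_-/M}+e^{-(f_0)_-/M}\big)d\mu\le2 .
\]
Adding these and using $e^{s_+}+e^{-s_-}=e^s+1$, we obtain
\[
\int e^{f_0/M}\,d\mu+\int e^{-f_N/M}\,d\mu\le2 ,
\]
a form of Maurey's property $(\tau)$ \cite{Mau}. Consequently
\[
\log\int e^{f/M}\,d\mu\le\int(e^{f_0/M}-1)\,d\mu\le\int(1-e^{-f_N/M})\,d\mu\le\frac1M\int u\,d\mu ,
\]
and \eqref{dual} gives $\T_{\tilde c}(M)$.

If $c$ is convex as in the statement, then $\tilde c=Mc_M\le Nc_N$ satisfies \eqref{chain} by Jensen's inequality. For this choice, $\T_{\tilde c}(MC)$ is the same as $\T_{c_M}(C)$. The other implication is \eqref{easy}.
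\end{proof}

\section{From the restricted logarithmic Sobolev inequality to $\T_2$: optimality of $e^2$}\label{secB}

The example is a radial measure at low temperature, with most of its mass near the outer boundary of a shell. A semi-convex function can increase only slowly towards the origin, once averaged over spheres. The radial profile is chosen so that $\rL$ is asymptotically saturated for every $K$. The guiding principle is that, at low temperature, logarithmic Sobolev inequalities reduce to pointwise gradient inequalities; see Chewi and Stromme \cite{CS} for the unrestricted case.

\begin{proof}[Proof of Theorem \ref{thB}]
For $w\in(0,1)$, set
\[
z=\tfrac12w^2e^{-2w},\qquad\rho=(1-w)e^{-w},\qquad\sigma=\frac w{2-w}.
\]
The map $w\mapsto z$ is an increasing diffeomorphism onto $(0,e^{-2}/2)$, so we may view $\rho$ and $\sigma$ as functions of $z$. Then $\rho$ decreases from $1$ to $0$, and $\sigma$ takes values in $(0,1)$. From $\rho'(z)=-(2-w)e^w/(w(1-w))$ we get
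\begin{equation}\label{profile}
\rho|\rho'|=1/\sigma,\qquad z(1-\sigma)^2\rho'^2=2 .
\end{equation}
Fix $\ep>0$ and $0<z_0<z_1<e^{-2}/2$. Let $m_n$ be the probability measure on $[nz_0,nz_1]$ with density proportional to $e^{-v}$, and let $r(v)=\sqrt n\,\rho(v/n)$. Define $\mu$ as the law of $r(V)\,\Theta$, where $V$ has law $m_n$ and $\Theta$ is independent and uniform on $S^{k-1}$. We take $n$ large, and then $k\ge2+n/\ep$.

\emph{Step 1: $\mu$ satisfies $\rL(1+2\ep)$.} Let $f$ be $K$-semi-convex with $K<1$. Set
\[
F(r)=\log\mathbb E\,e^{f(r\Theta)}\quad(r\in\R),\qquad G(v)=F(r(v)).
\]
The function $F(r)+Kr^2/2$ is even, and convex by H\"older's inequality. Hence $F'(r)\ge-Kr$ for a.e.\ $r>0$. By \eqref{profile}, for a.e.\ $v$,
\[
G'(v)\le\frac K{\sigma(v/n)},\qquad v\big(1-\sigma(v/n)\big)^2G'(v)^2=2F'(r(v))^2 .
\]
The Cauchy--Schwarz inequality gives $F'(r)^2e^{F(r)}\le\mathbb E\big[|\nabla f|^2e^f(r\Theta)\big]$ for a.e.\ $r$. So Lemma \ref{oneD} below yields, for $n$ large independently of $f$ and $K$,
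\[
\ent_{m_n}(e^G)\le\frac{2(1+\ep)}{(1-K)^2}\int|\nabla f|^2e^f\,d\mu .
\]
The difference $\ent_\mu(e^f)-\ent_{m_n}(e^G)$ is the average of the entropies of $e^f$ on the spheres of radius $r(V)\le\sqrt n$. On the unit sphere one has $\ent(e^g)\le\frac1{2(k-2)}\mathbb E[|\nabla g|^2e^g]$ \cite{BE}. The difference is therefore at most $\frac\ep2\int|\nabla f|^2e^f\,d\mu$. In total,
\[
\ent_\mu(e^f)\le\frac{2(1+2\ep)}{(1-K)^2}\int|\nabla f|^2e^f\,d\mu ,
\]
which implies $\rL(1+2\ep)$.

\emph{Step 2: the transport constant.} Let $\nu$ be $\mu$ conditioned on $V\ge nz_1-1$. As $n\to\infty$, uniformly in $k$, we have $H(\nu|\mu)=n(z_1-z_0)+O(1)$ and
\[
\int|x|\,d\mu=\sqrt n\,\rho(z_0)+O(n^{-1/2}),\qquad\int|x|\,d\nu=\sqrt n\,\rho(z_1)+O(n^{-1/2}).
\]
The quadratic transport cost is at least half the square of the difference of these two means. The best constant in $\T_2$ is thus at least
\[
\frac{(\rho(z_0)-\rho(z_1))^2}{2(z_1-z_0)}-o(1).
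\]
The fraction tends to $e^2$ as $z_0\to0$ and $z_1\to e^{-2}/2$. Since $\ep$ is arbitrary, the theorem follows.
\end{proof}

\section{Bounded perturbations---I: the exact Holley--Stroock constant}\label{secC}

By Theorem \ref{thB}, the equivalence \eqref{e2} is not lossless, so we do not use it. We deform $\mu$ continuously into $\tilde\mu$ and follow the deficit in \eqref{dual}. Differentiating along the sup-convolution goes back to \cite{BGL,GRS11}, and examining a measure that saturates the inequality is in the spirit of \cite{FGJ}. The point here is to vary the measure as well, and to share the increase of the constant equally between the amplitude and the time.

In this section $\sqrt c$ satisfies the triangle inequality and $\mu$ satisfies $\T_c(C)$. We may assume that $\omega>0$. Let
\[
\chi=\frac{\varphi-\inf\varphi}\omega\in[0,1],\qquad d\mu_s=Z_s^{-1}e^{s\chi}\,d\mu ,
\]
so that $\mu_0=\mu$ and $\mu_\omega=\tilde\mu$. By \eqref{dual}, $\T_c(C)$ means that $\log\int e^f\,d\mu\le\int P_Cf\,d\mu$ for all bounded Borel $f$.

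For bounded $g$ and $t,r,\ell>0$, we have
\begin{equation}\label{Pfacts}
\ell P_tg=P_{t/\ell}(\ell g),\qquad P_{t+r}g\ge P_rP_tg,\qquad 0\le P_{t+r}g-P_tg\le\frac rt\Osc(g).
\end{equation}
The first is a matter of definitions. The second follows from the triangle inequality and $(a+b)^2/(t+r)\le a^2/t+b^2/r$. The third holds because only points $y$ with $c(x,y)\le(t+r)\Osc(g)$ matter in the supremum defining $P_{t+r}g(x)$.

The next lemma combines the usual linearization of transport inequalities \cite{Mau,OV} with the comparison of densities of \cite{HS}.

\begin{lem}\label{lemV}
For every bounded Borel $g$, every $t>0$ and every $s\ge0$,
\[
\liminf_{r\downarrow0}\frac1r\int(P_{t+r}g-P_tg)\,d\mu_s\ge\frac{\Var_{\mu_s}(P_tg)}{2Ce^s}.
\]
\end{lem}

\begin{proof}
Let $u=P_tg$. Applying $\T_c(C)$ to $ru/C$, we find
\[
\int(P_ru-u)\,d\mu\ge\frac Cr\log\int e^{ru/C}\,d\mu-\int u\,d\mu=\frac r{2C}\Var_\mu(u)+O(r^2).
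\]
Now $P_{t+r}g-P_tg\ge P_ru-u\ge0$ and $d\mu_s/d\mu\ge1/Z_s$. Also $d\mu_s/d\mu\le e^s/Z_s$, so that $\Var_{\mu_s}(u)\le e^s\Var_\mu(u)/Z_s$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Fix a bounded Borel function $g$. For $s\in[0,\omega]$, set $\ell=e^{-s/2}$, $t=Ce^{s/2}$ and
\[
D(s)=\frac1\ell\log\int e^{\ell g}\,d\mu_s-\int P_tg\,d\mu_s .
\]
By \eqref{Pfacts}, $D$ is Lipschitz. Moreover $D\le\Osc(g)$, and $D(0)\le0$ by hypothesis. Since $\ell P_tg=P_{Ce^s}(\ell g)$ and $g$ is arbitrary, it suffices to show that $D(\omega)\le0$.

Fix a point $s\in(0,\omega)$ at which $D$ is differentiable and positive. Put
\[
f=\ell g-\log\int e^{\ell g}\,d\mu_s,\qquad p=\ell P_tg-\log\int e^{\ell g}\,d\mu_s .
\]
Then $f\le p$, $\int e^f\,d\mu_s=1$ and $\int p\,d\mu_s=-\delta$, where $\delta=\ell D(s)>0$. We compute $D'(s)$ from the right. By the last bound in \eqref{Pfacts}, the cross term between the variations of $t$ and of $\mu_s$ is of second order. There remain three contributions.
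\begin{itemize}
\item The variation of the measure contributes $\frac1\ell\int\chi\,(e^f-1-p-\delta)\,d\mu_s$.
\item Since $\ell'=-\ell/2$, the variation of $\ell$ contributes $-\frac1{2\ell}\int fe^f\,d\mu_s=-\frac1{2\ell}\int\psi(e^f)\,d\mu_s$.
\item Since $t'=t/2$, Lemma \ref{lemV} shows that the variation of $t$ contributes at most
\[
-\frac t{4Ce^s}\Var_{\mu_s}(P_tg)=-\frac1{4\ell}\Big(\int p^2\,d\mu_s-\delta^2\Big).
\]
\end{itemize}
As $0\le\chi\le1$ and $\delta>0$, we deduce that
\[
\ell D'(s)\le\int\Big[(e^f-1-p)_+-\frac12\psi(e^f)-\frac14p^2\Big]d\mu_s+\frac{\delta^2}4 .
\]
The bracket is nonpositive by Lemma \ref{pointwise} below. Hence $D'\le\frac14\Osc(g)\,D$ almost everywhere on $\{D>0\}$. Since $D(0)\le0$, Gronwall's lemma gives $D\le0$ on $[0,\omega]$.

For optimality, fix $\omega>0$ and suppose that some factor $\Lambda<e^\omega$ were valid for $\T_2$ on $\R$. Let $\gamma$ be the standard Gaussian measure, which satisfies $\T_2(1)$ \cite{T}. Let $\gamma_n$ be the probability measure proportional to $e^{-n\omega\1_{[-1,1]}}\gamma$. By induction, $\gamma_n$ would satisfy $\T_2(\Lambda^n)$, hence the Poincar\'e inequality $\Var_{\gamma_n}(f)\le\Lambda^n\int f'^2\,d\gamma_n$ \cite{OV}. Take $f$ smooth, odd and equal to $1$ on $[1,\infty)$. Then $\Var_{\gamma_n}(f)\ge\gamma(|x|>1)$, whereas $\int f'^2\,d\gamma_n=O(e^{-n\omega})$. This is a contradiction for large $n$.
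\end{proof}

\section{Bounded perturbations---II: arbitrary costs}\label{secD}

\begin{proof}[Proof of Theorem \ref{thD}]
We may assume that $C=1$. Let $L=e^\omega$ and $h=e^{\varphi-\inf\varphi}\in[1,L]$. Set $R=100(1+\omega)$ and $M_0=22400(1+\omega)L$.

\emph{Step 1: one-sided pairs.} Let $(f,u)$ be admissible, with $f\ge0$ and $\mu(u>0)\le3/4$. Let $q=\int(u\wedge R)^2\,d\mu$. By \eqref{easy} and Lemma \ref{lemP},
\[
q\le56R\int(u\wedge R-f\wedge R)\,d\mu .
\]
Let $\ep=\mu(u>1)\le\min(q,3/4)$ and $t>0$. Apply \eqref{dual} to the pair $(\theta(f),\theta(u))$ with $\theta(s)=(s-1)_+\wedge t$, and use convexity in $\ep$. This gives
\[
(e^t-1)\,\mu(f>1+t)\le e^{\ep t}-1\le\tfrac43\ep\,(e^{3t/4}-1)\le\tfrac43\ep\,e^{-t/4}(e^t-1).
\]
Thus $\mu(f>s)\le2qe^{-s/4}$ for $s>1$. Since $1792LR\le e^{R/8}$, Lemma \ref{onesided} applies with $A=56$ and $B=2$. It gives $\int(e^{f/M_0}+e^{-u/M_0}-2)\,d\tilde\mu\le0$. Using the inequality $\int g\,d\nu\le H(\nu|\tilde\mu)+\int(e^g-1)\,d\tilde\mu$, we conclude that
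\begin{equation}\label{two}
\int f\,d\nu_1-\int u\,d\nu_2\le M_0\big(H(\nu_1|\tilde\mu)+H(\nu_2|\tilde\mu)\big)
\end{equation}
for all probability measures $\nu_1,\nu_2$.

\emph{Step 2: splitting the levels.} Now let $(f,u)$ be any admissible pair, and let $H=H(\nu|\tilde\mu)<\infty$. Choose quantiles $a'$ and $b$ such that
\[
\mu(f<a')\le\tfrac34,\quad\mu(f>a')\le\tfrac14,\qquad\mu(u>b)\le\tfrac34,\quad\mu(u<b)\le\tfrac14,
\]
and let $a=a'\wedge b$. Then
\begin{align*}
\int f\,d\nu-\int u\,d\tilde\mu
={}&\Big[\int(f-b)_+\,d\nu-\int(u-b)_+\,d\tilde\mu\Big]
+\Big[\int(a-u)_+\,d\tilde\mu-\int(a-f)_+\,d\nu\Big]\\
&+\int_a^b\big(\nu(f>t)-\tilde\mu(u>t)\big)\,dt .
\end{align*}
By \eqref{two}, each bracket is at most $M_0H$. We show next that the last integral is at most $9(1+\omega)LH$. The upper bound in the theorem then follows by Kantorovich duality.

\emph{Step 3: the middle levels.} Let $Z=\int h\,d\mu$, $m=h\mu=Z\tilde\mu$, $m'=Z\nu$ and $E=ZH=\int\psi(dm'/dm)\,dm$. For $t\in(a,b)$, put
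\[
J=m'(f>t)-m(f>t),\qquad \beta=m(f\le t<u),\qquad S=m(f\le t)=\beta+m(u\le t).
\]
Then $\Delta(t):=m'(f>t)-m(u>t)=J-\beta$. The choice of $a$ and $b$ gives $\beta\ge\mu(f\le t<u)\ge1/2$.

Suppose that $\Delta(t)>0$, so that $1/2<J\le S$. Jensen's inequality on $\{f\le t\}$ gives $E\ge S\psi(1-J/S)\ge J^2/(2S)\ge J/(4S)$. Hence
\begin{equation}\label{mid1}
\Delta(t)\le J-\frac{\beta J}S=m(u\le t)\frac JS\le L\,\mu(u\le t)\min(1,4E).
\end{equation}
Let $G=m(f>t)$, which is positive because $m'\ll m$. Jensen's inequality on $\{f>t\}$ gives $E\ge G\psi(1+J/G)\ge J\log(J/G)-J$. Since $J>1/2$ and $G\le L\mu(f>t)$, it follows that
\[
-\log\mu(f>t)\le\log(2eL)+2E .
\]
If $f(y)>t$, then $c(x,y)\ge(t-u(x))_+$. So $\T_c(1)$, applied to $\mu$ conditioned on $\{f>t\}$, yields
\[
\int_{-\infty}^t\mu(u\le s)\,ds=\int(t-u)_+\,d\mu\le-\log\mu(f>t)\le\log(2eL)+2E .
\]
This holds for every $t\in(a,b)$ with $\Delta(t)>0$. Together with \eqref{mid1}, it gives
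\[
\int_a^b\Delta(t)\,dt\le L\min(1,4E)\big(\log(2eL)+2E\big)\le L\big(4\log(2eL)+2\big)E\le9(1+\omega)LE .
\]
Dividing by $Z$ completes the proof of the upper bound.

\emph{Step 4: optimality.} Take $c(x,y)=(|x-y|-1)_+^2$ on $\R$. Let $\mu$ give masses $\ep,1-2\ep,\ep$ to the points $-1,0,1$, with $\ep<1/3$. Let $\tilde\mu$ be uniform on these points, so that $e^\omega=(1-2\ep)/\ep$. For $\nu\ll\mu$, the monotone coupling shows that
\[
\mathcal T_c(\nu,\mu)\le\big(\nu(\{1\})-1+\ep\big)_++\big(\nu(\{-1\})-1+\ep\big)_+\le\ep .
\]
The middle expression vanishes unless one endpoint has $\nu$-mass larger than $1-\ep$. In that case $H(\nu|\mu)\ge(1-\ep)\log(1/\ep)-\log2$. Thus $\mu$ satisfies $\T_c(C)$ with
\[
C\sim\frac{\ep}{\log(1/\ep)}\sim\frac1{\omega e^\omega}\qquad\text{as }\ep\to0 .
\]
On the other hand, the choice $\nu=\delta_1$ shows that the constant of $\tilde\mu$ is at least $1/(3\log3)$.
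\end{proof}

\section{Some technical results}\label{tech}

The first lemma was used in Sections \ref{secA} and \ref{secD}.

\begin{lem}\label{onesided}
Let $A\ge2$, $B>0$ and $L,R\ge1$ satisfy $16ABLR\le e^{R/8}$. Let $0\le f\le u$ be bounded Borel functions and $q=\int(u\wedge R)^2\,d\mu$. Assume that
\[
q\le AR\int(u\wedge R-f\wedge R)\,d\mu,\qquad\mu(f>s)\le Bq\,e^{-s/4}\quad\forall s\ge R .
\]
Then, for every $M\ge4ALR$ and every Borel function $h$ with $1\le h\le L$,
\[
\int\big(e^{f/M}+e^{-u/M}-2\big)h\,d\mu\le0 .
\]
\end{lem}

\begin{proof}
We have $M\ge\max(8,R)$, and $e^x\le1+x+x^2$ for $|x|\le1$. Hence
\begin{align*}
M(e^{f/M}-1)&\le f\wedge R+\frac{(u\wedge R)^2}M+\int_R^\infty e^{s/8}\1_{\{f>s\}}\,ds,\\
M(e^{-u/M}-1)&\le-(u\wedge R)+\frac{(u\wedge R)^2}M .
\end{align*}
Add these inequalities, multiply by $h$ and integrate. The result is at most
\[
-\frac q{AR}+\frac{2Lq}M+8BLq\,e^{-R/8}\le0 .\qedhere
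\]
\end{proof}

The second lemma is the pointwise inequality behind Theorem \ref{thC}.

\begin{lem}\label{pointwise}
For all real numbers $a\le b$, one has $(e^a-1-b)_+\le\frac12\psi(e^a)+\frac14b^2$.
\end{lem}

\begin{proof}
The right-hand side is nonnegative, so it is enough to prove that
\[
\tfrac12\big((3-a)e^a-1\big)\le(1+b/2)^2 .
\]
If $a\le-2$, then $(3-a)e^a\le5e^{-2}<1$ and there is nothing to prove. If $a\ge-2$, then $(1+b/2)^2\ge(1+a/2)^2$. The function $(1+a/2)^2-\frac12((3-a)e^a-1)$ vanishes at $0$ together with its derivative. Its second derivative is $\frac12(1-(1-a)e^a)\ge0$, so it is nonnegative.
\end{proof}

The last lemma was used in Section \ref{secB}. Its proof is an integration by parts against the exponential measure, as in Bobkov and Ledoux \cite{BL}, with a slowly varying multiplier.

\begin{lem}\label{oneD}
Let $\ep>0$ and $0<z_0<z_1$, and let $\sigma:[z_0,z_1]\to(0,1)$ be of class $C^1$. Let $m_n$ be the probability measure on $[nz_0,nz_1]$ with density proportional to $e^{-v}$. Then the following holds for all large $n$. For every $K\in[0,1)$ and every Lipschitz function $G$ with $G'(v)\le K/\sigma(v/n)$ a.e.,
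\[
\ent_{m_n}(e^G)\le(1+\ep)\int W\,G'^2e^G\,dm_n,\qquad\text{where } W(v)=v\Big(\frac{1-\sigma(v/n)}{1-K}\Big)^2 .
\]
\end{lem}

\begin{proof}
Write $\sigma$ for $\sigma(v/n)$, and let $\sigma_1=\max\sigma<1$, $v_0=nz_0$ and $d\tau=e^{v_0-v}\,dv$ on $[nz_0,nz_1]$. Adding a constant to $G$, we may assume that the maximum of $G(v)-(v-v_0)$ is $0$, attained at some $v^*$. In particular $G(v)\le v$ and $G(v_0)\le0$. Since $m_n$ is proportional to $\tau$, it suffices to prove that $\int\psi(e^G)\,d\tau\le(1+\ep)\int WG'^2e^G\,d\tau$.

By the Cauchy--Schwarz inequality on $[v_0,v^*]$,
\[
e^{v^*-v_0}\big(1-e^{G(v_0)/2}\big)^2\le\big(e^{G(v^*)/2}-e^{G(v_0)/2}\big)^2\le\frac{e^{v^*-v_0}}4\int G'^2e^G\,d\tau .
\]
As $\psi(x)\le(1-x)^2\le4(1-\sqrt x)^2$ on $[0,1]$, we get
\begin{equation}\label{bdry}
\psi(e^{G(v_0)})\le\int G'^2e^G\,d\tau .
\end{equation}

Fix $\delta\in(0,1/2)$. Let $b(v)$ equal $2$ where $\sigma\le K+\delta$, equal $2+2/\delta$ where $\sigma\ge K+2\delta$, and be affine in $\sigma$ in between. For $n$ large, uniformly in $K$, we have $|b'|\le\delta/4$. Hence $b-1-b'\ge(1-\delta/4)(b-1)$. Integrate the derivative of $b\,\psi(e^G)e^{v_0-v}$ and drop the boundary term at $nz_1$, which has the right sign. This gives
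\begin{equation}\label{ibp}
\int\psi(e^G)\,d\tau\le b(v_0)\psi(e^{G(v_0)})+\int\Xi\,e^G\,d\tau,
\end{equation}
where $\Xi=bGG'-(b-1-b')(G-1+e^{-G})$.

Where $G\le8/\delta$, the inequality $G-1+e^{-G}\ge G^2/(2+G_+)$ shows that $\Xi\le C_\delta G'^2$, with $C_\delta$ depending only on $\delta$.

Where $G>8/\delta$, we have $G-1+e^{-G}\ge(1-\delta/8)G$, and therefore
\[
\Xi\le G\Big\{\big[2G'-(1-\delta/2)\big]+(b-2)\big[G'-(1-\delta/2)\big]\Big\}.
\]
If $b>2$, then $G'\le K/\sigma\le1-\delta$. So the second term in the braces is always at most $-(b-2)\delta/2\le0$. If $\sigma\ge K+2\delta$, this term is at most $-1$ and the first is at most $1$, whence $\Xi\le0$. If $\sigma<K+2\delta$, then
\[
\Xi\le\frac{v\,G'^2}{1-\delta/2}\le\Lambda_\delta\,WG'^2,\qquad
\Lambda_\delta=\frac1{1-\delta/2}\Big(1+\frac{2\delta}{1-\sigma_1}\Big)^2 .
\]

Combining these bounds with \eqref{bdry} and \eqref{ibp}, we obtain
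\[
\int\psi(e^G)\,d\tau\le\int\big(2+2/\delta+C_\delta+\Lambda_\delta W\big)G'^2e^G\,d\tau .
\]
Choose $\delta$ so that $\Lambda_\delta\le1+\ep/2$. Since $W\ge nz_0(1-\sigma_1)^2$, the constant terms are at most $\ep W/2$ for $n$ large.
\end{proof}

\section{Final remarks}\label{final}

\subsection{The cost must change in Theorem \ref{thA}}\label{star}

\begin{prop}
Suppose that there is a point $o$ with $\mu(\{o\})\ge1/2$ and $c(o,\cdot)=0$ on the support of $\mu$. Then $\mu$ satisfies $\IC(c,C)$ for every $C>0$.
\end{prop}

\begin{proof}
Normalize $F(o)=0$, and let $m\ge0$ be the supremum of $-F$ on the support. There one has $Q^\lambda F\le\min(F,0)$, and $Q^\lambda F(o)\le-m$. Since $\psi(e^a)\le a_+e^a+a_-$,
\[
\ent_\mu(e^F)\le\int F_+e^F\,d\mu+\frac m2\le\int(F-Q^\lambda F)e^F\,d\mu .\qedhere
\]
\end{proof}

Take the convex cost $(|x-y|-1)_+^2$ on $\R$ and $\mu=\frac14\delta_{-1}+\frac12\delta_0+\frac14\delta_1$. Then $\IC(c,C)$ holds for all $C>0$, while $\nu=\delta_1$ shows that $\T_c(C)$ forces $C\ge1/(4\log4)$. So no universal factor relates the two constants for the same convex cost.

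For general costs even the qualitative equivalence fails. Let $X=\{0,1,2,\dots\}$ and $\mu(\{j\})=2^{-j-1}$. Let $c(i,j)=(i-j)^2$ if $ij\ne0$, and $c(i,j)=0$ otherwise. The proposition applies, but $\mathcal T_c(\delta_j,\mu)\ge(j-1)^2/4$ for $j\ge1$, whereas $H(\delta_j|\mu)=(j+1)\log2$.

\subsection{An exact characterization through products}

The losses in Theorem \ref{thA} disappear if the inequality is required for all powers of $\mu$. The idea of passing to products comes from \cite{G} and \cite[Section 2.2]{GRS13}. On $X^n$, let $c^{(n)}(x,y)=\sum_ic(x_i,y_i)$.

\begin{prop}
For every cost $c$, the measure $\mu$ satisfies $\T_c(C)$ if and only if $\mu^n$ satisfies $\IC(c^{(n)},C)$ for all $n\ge1$.
\end{prop}

\begin{proof}
If $\mu$ satisfies $\T_c(C)$, then $\mu^n$ satisfies $\T_{c^{(n)}}(C)$ by tensorization \cite{GL}, and \eqref{easy} applies.

Conversely, take $C=1$. By \eqref{dual} and translation, it suffices to show that $\log\int e^f\,d\mu\le0$ whenever $(f,u)$ is admissible and $\int u\,d\mu<0$. Let $\nu=g\mu$ with $g=e^f/\int e^f\,d\mu$, and let $A_n=\{x:\sum_iu(x_i)>0\}$. By Hoeffding's inequality, $\mu^n(A_n)\le e^{-\ep n}$ for all $n$, provided $\ep>0$ is small. Choose $\lambda\in(0,1)$ with $\lambda\|f\|_\infty\le\ep$, and define $F\ge0$ on $X^n$ by
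\[
e^{F(x)}=1+e^{\ep n}\1_{A_n}(x)+\prod_ig(x_i).
\]
Treating the cases $x\in A_n$ and $x\notin A_n$ separately in the infimum, we find $Q^\lambda F(y)\ge\lambda\big(\sum_if(y_i)\big)_+$. Moreover $1\le\int e^F\,d\mu^n\le3$. The functional $\ent$ is convex and homogeneous, hence subadditive, so $\ent_{\mu^n}(e^F)\le\ep n+nH(\nu|\mu)$ for $n\ge1/\ep$. Thus \eqref{rewrite} gives
\[
\lambda n\int f\,d\nu\le3\log3+\lambda n\big(\ep+H(\nu|\mu)\big).
\]
Letting $n\to\infty$ and then $\ep\to0$, we get $\log\int e^f\,d\mu=\int f\,d\nu-H(\nu|\mu)\le0$.
\end{proof}

\subsection{What is not settled}

The numerical constants in Theorems \ref{thA} and \ref{thD} have not been optimized. For the quadratic cost, the best factor in the implication $\IC\Rightarrow\T_2$ is at most $e^2$ by \cite{GRS14}, and we do not know its value. Theorem \ref{thB} concerns the quadratic cost and uses high dimension. It leaves open the best factor in \eqref{e2} in a fixed dimension, and its analogue for the other costs \eqref{class}.

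\end{document}
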